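\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bu}{{\bf u}}
\newcommand{\step}[1]{\par\medskip\noindent{\em #1}\par\smallskip\noindent}

\title{Computation of local and nonlocal first integrals\\
for periodic systems of nonlinear\\ differential-difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algorithm is given that computes all polynomial first integrals of bounded
degree, local or not, of a polynomial differential-difference system with a
constant equilibrium, for all large periods at once. It needs no scaling
symmetry and no bound on the range of the integrals. Under a nonlinearity
condition, which the algorithm decides and which every nonlinear scalar
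equation satisfies, all these integrals come from the monodromy of one Lax
pair, and their number is eventually periodic in the period. The condition is
verified for Toda lattices and for discretizations of the Korteweg-de Vries and
nonlinear Schr\"odinger equations.
\end{abstract}

\section{Introduction}

Chains of oscillators, electrical networks and population models lead to
nonlinear differential-difference equations (DDEs), as does the spatial
discretization of evolution equations. In practice such a system is often
studied on a ring of $N$ sites, with $N$ large. One then wants to know its
constants of motion for all $N$.

G\"okta\c{s}, Hereman and Erdmann \cite{GHE} gave an algorithm for the
polynomial conserved densities of DDEs. It builds a candidate of given rank from
a scaling symmetry and solves for the coefficients. The method was developed
further with discrete Euler and homotopy operators and with leading order
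analysis \cite{HH,HSSW,Hi,HAEHH}. Densities also arise as integrability
conditions in the symmetry approach \cite{Ya,Ad,MNW}. All these methods produce
{\em local} integrals, that is, sums of shifts of a function of a few
neighboring sites.

There are good reasons to ask for more. Integrability on a ring is a matter of
first integrals, and these need not be polynomials in local ones. The stability
of a numerical scheme may also rest on a nonlocal invariant. We give below a
scalar quadratic lattice that has a positive definite quadratic integral for
every $N$ and no nontrivial polynomial conserved density at all. For one fixed
$N$ the integrals of degree at most $d$ can be found by linear algebra, but the
number of unknowns grows like $N^d$, and the answer says nothing about other
periods.

Here we solve the problem for all large $N$ simultaneously. From the DDE and the
degree $d$ we compute a finite-dimensional algebra and a Lax pair. We prove that
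{\em every} polynomial first integral of degree at most $d$ on a long ring is a
twisted trace of the monodromy of this pair. The integrals may couple
arbitrarily distant sites and need not be invariant under shifts. The densities
of \cite{GHE} form the part of the answer that does not involve the
multiplication in the algebra.

The passage from a given Lax pair to integrals is classical; see
\cite{Su,KQ}, and \cite{Ig} for the recent theory of Lax pairs of DDEs. To our
knowledge the converse proved here, and the algorithm, are new. Several
ingredients have known relatives. Nonlocal charges built from iterated integrals
go back to \cite{LP}, and towers of potentials appear in the theory of
prolongations and coverings \cite{WE,KV}. Our monodromy resembles Chen's series
\cite{Ch}. Multiplying well separated clusters, and finding traces on a circle,
is the pattern of factorization homology \cite{AF}. For spin chains, integrals
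are sought in matrix product form as an ansatz \cite{Yash}. None of these results
is used in the proofs.

Section 2 states the results, presents the algorithm with a running example, and
proves that it is complete. Section 3 verifies the hypothesis for all lattices
treated in \cite{GHE}. Section 4 discusses the scope of the method.

\section{First Integrals}

\subsection{Definitions}

We study systems
\begin{equation}\label{sys}
\dot\bu_n={\bf F}(\bu_{n-r},\dots,\bu_{n+r}),\qquad {\bf F}(0)=0,
\end{equation}
where $r\ge1$, $\bu_n$ has finitely many components, and ${\bf F}$ is a
polynomial of degree $p\ge 1$ with constant complex coefficients. The condition
${\bf F}(0)=0$ can be arranged whenever there is a constant equilibrium. It is
automatic under a scaling symmetry with positive weights.

Let $D$ be the time derivative along (\ref{sys}) and $S$ the shift $n\to n+1$. A
polynomial $\rho$ is a {\em conserved density} if $D\rho=(1-S)J$ for a
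polynomial $J$. On the {\em ring} of length $N$ the indices are read modulo $N$.
We write ${\cal I}_N^d$ for the space of polynomials $Q$ on the ring that have
degree at most $d$, have no constant term, and satisfy $DQ=0$.

Monomials are always nonconstant. The {\em support} of a monomial is the set of
sites that it involves. A {\em gap} is the distance between consecutive sites of
the support (cyclically consecutive on a ring). Let $E$ be the span of all
monomials on $\Z$, and $E(I)$ the span of those supported in an interval $I$.

A {\em formal sum} $Q$ is a possibly infinite linear combination of monomials.
Its coefficients $\langle Q,m\rangle$ define a linear form on $E$. The
{\em transposed derivative} $\delta:E\to E$ is defined by
\[
\langle DQ,m\rangle=\langle Q,\delta m\rangle .
\]
Each term of $\delta m$ arises by replacing a factor of $m$ that occurs in the
right hand side for some variable by that variable. Hence $\delta m$ is a finite
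sum, $\delta S=S\delta$, and the following hold.
\begin{itemize}
\item[(P1)] The monomials of $\delta m$ have degrees between $\deg m-p+1$ and
$\deg m$. Their supports lie within distance $r$ of that of $m$.
\item[(P2)] $\delta(ab)=(\delta a)b+a\,\delta b$ if the supports of $a$ and $b$
are more than $2r$ apart.
\item[(P3)] Let $\iota$ reduce indices modulo $N$, and define $\delta$ on the
ring in the same way. Then $\iota\delta m=\delta\iota m$ if $m$ is supported in
an interval of at most $N-2r$ sites.
\end{itemize}

Call $Q$ {\em $d$-bounded} if $\deg D^kQ\le d$ for all $k\ge0$. Our nonlinearity
condition is
\begin{itemize}
\item[(H$_d$)] No nonconstant polynomial in finitely many variables on $\Z$ is
$d$-bounded.
\end{itemize}
Clearly (H$_d$) implies (H$_{d-1}$). Some such condition is necessary: for
$\dot u_n=u_{n+1}-u_{n-1}$ every sum $\sum_n u_nu_{n+k}$ is conserved, so
$\dim{\cal I}_N^2$ is unbounded.

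Finally, put
\[
R_d={\rm span}\{\delta^k m:\ k\ge0,\ \deg m>d\},\qquad A_d=E/R_d .
\]
The dual of $A_d$ is the space of $d$-bounded formal sums. We write $[x]$ for
the class of $x\in E$. The operators $S$ and $\delta$ induce commuting operators
$\sigma$ and $\delta$ on $A_d$.

\begin{theorem}\label{main}
Let $d\ge1$ and assume {\rm(H$_d$)}. Then $A=A_d$ is a finite-dimensional
nilpotent associative algebra with automorphism $\sigma$ and derivation
$\delta$. Let $\hat A=\C1\oplus A$, with $\sigma1=1$ and $\delta1=0$. There are
an integer $N_0$ and operators $L_n=S^nL_0$, $B_n=S^nB_0$ on $\hat A$, polynomial
in finitely many variables, with $\det L_n$ a nonzero constant and
\begin{equation}\label{lax}
DL_n=L_nB_{n+1}-B_nL_n ,
\end{equation}
that have the following property. For every $N\ge N_0$ the map
\begin{equation}\label{mono}
f\ \longmapsto\ f(L_0L_1\cdots L_{N-1}1)
\end{equation}
is a bijection onto ${\cal I}_N^d$ from the space of linear forms $f$ on
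$\hat A$ with
\begin{equation}\label{trace}
f(1)=0,\qquad f(\delta\xi)=0,\qquad f(\xi\eta)=f(\eta\,\sigma^N\xi)
\qquad(\xi,\eta\in\hat A).
\end{equation}
For any system {\rm(\ref{sys})} with algebraic coefficients, a terminating
algorithm either finds a polynomial that violates {\rm(H$_d$)} or computes
$A,\sigma,\delta,L_0,B_0$ and $N_0$.
\end{theorem}

The size of the linear system (\ref{trace}) is independent of $N$, which enters
only through the matrix $\sigma^N$. This controls the number of integrals. As in
\cite{GHE}, call (\ref{sys}) {\em uniform in rank} if the components have
positive rational weights for which $D$ raises the rank (total weight) by one.

\begin{theorem}\label{period}
Assume {\rm(H$_d$)}.

{\rm(a)} The function $N\mapsto\dim{\cal I}_N^d$ is bounded and eventually
periodic.

{\rm(b)} Suppose that {\rm(\ref{sys})} is uniform in rank, and that all monomials
of rank $\varrho$ have degree at most $d$. Let $e$ be the least common multiple
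of the orders of the roots of unity among the eigenvalues of $\sigma$ on
$\hat A$. For $N\ge N_0$, the dimension of the space of first integrals of rank
$\varrho$ depends only on $\gcd(N,e)$.
\end{theorem}

In case (b) a finite computation therefore gives this dimension for every $N$.
In particular it decides whether any ring has an integral of rank $\varrho$.

\subsection{Algorithm}

Our running example is the scalar lattice
\begin{equation}\label{ex}
\dot u_n=(\Pi\Phi)_n,\qquad \Phi_n=u_{n+1}^2-u_{n-1}u_n,\qquad
\Pi=S-(z+z^{-1})+S^{-1},
\end{equation}
with $0<z<1$. It is uniform in rank, and it satisfies (H$_d$) by Section 3.1.

Steps 1 and 2 are carried out for the degrees $1,2,\dots,d$ in turn. Let
$R_d(I,c)$ be the span of the $\delta^km$ with $\deg m>d$, $k\le c$, and $m$
supported within distance $c$ of the interval $I$. The inductive claim is that
$A_d$ is a finite-dimensional algebra and that there is a constant $c_d$ with
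\begin{equation}\label{loc}
R_d\cap E(I)\subset R_d(I,c_d)\qquad\mbox{for every interval }I.
\end{equation}
We start from $A_0=0$, $c_0=0$, and always take $c_d\ge c_{d-1}$. If $A_d$ is
finite-dimensional, then some interval of $\ell_d\ge1$ sites contains
representatives of all its classes. Since $\sigma$ is invertible, so does every
interval of that length.

\step{Step 1: Construct the candidates}
Assume the claim for $A'=A_{d-1}$. Put $c=c_{d-1}$ and $g=(c+1)(r+1)$. Write
$x\ll y$ if every site of $y$ lies at least $g$ to the right of every site of
$x$. Call a monomial {\em connected} if all its gaps are less than $g$.

The first lemma says that a relation of level $d-1$ becomes a relation of level
$d$ when it is multiplied by a distant monomial.

\begin{lemma}\label{spect}
Let $x\in R_{d-1}\cap E(I)$, and let $b$ be a monomial at distance at least $g$
from $I$. Then $xb\in R_d(I',c(r+1))$ for every interval $I'$ that contains $I$
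and the support of $b$.
\end{lemma}

\begin{proof}
By (\ref{loc}) for $d-1$ it suffices to treat $\delta^ka$, where $\deg a\ge d$,
$k\le c$, and $a$ is supported within distance $c$ of $I$. The distance from $a$
to $b$ exceeds $(c+1)r$. So (P2) applies to $(\delta^ia)(\delta^jb)$ whenever
$i+j<c$, and
\[
(\delta^ka)\,b=\sum_{j=0}^k(-1)^j\binom kj\,\delta^{k-j}(a\,\delta^jb).
\]
All monomials of $a\,\delta^jb$ have degree greater than $d$.
\end{proof}

For $\xi,\eta\in A'$ choose representatives $x\ll y$ and put
$\xi*\eta=[xy]\in A_d$. To see that this is well defined, let $x'\ll y'$ be other
representatives. Take a representative $x''$ of $\xi$ far to the left of all of
them. Lemma \ref{spect} gives $[xy]=[x''y]=[x''y']=[x'y']$.

Composing $*$ with the projection $A_d\to A'$ gives a product on $A_d$ with
\begin{equation}\label{prod}
[a][b]=[ab]\qquad\mbox{if } a\ll b .
\end{equation}
By taking widely separated representatives one sees that the product is
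associative, that any product of $d+1$ factors vanishes, that $\sigma$ is an
automorphism, and, by (P2), that $\delta$ is a derivation.

Let $A'_{(k)}\subset A'$ be spanned by the classes of the monomials of degree at
least $k$. This space is computable. Indeed, let $C_j$ be spanned by the classes
of the connected monomials of degree $j$, which form finitely many
$\sigma$-orbits. Then $A'_{(k)}$ is the sum of the products
$C_{j_1}\cdots C_{j_s}$ with $j_1+\dots+j_s\ge k$ and with $s$ and all $j_i$
less than $d$.

Let $W$ be the quotient of $A'\otimes A'$ by the smallest subspace that is
invariant under $\delta\otimes1+1\otimes\delta$ and contains
\[
\xi\eta\otimes\theta-\xi\otimes\eta\theta\quad(\xi,\eta,\theta\in A'),
\qquad A'_{(k)}\otimes A'_{(l)}\quad(k+l>d).
\]
Let ${\cal C}$ be the span of the connected monomials of degree at most $d$. The
space of candidates is
\[
X={\cal C}\oplus W .
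\]
It is a finitely generated module over $\Lambda=\C[S,S^{-1}]$, where $S$ acts on
$W$ by $\sigma\otimes\sigma$.

Define a $\Lambda$-linear surjection $\Theta:E\to X$ as follows. For connected
$m$ put $\Theta m=m$ if $\deg m\le d$, and $\Theta m=0$ otherwise. For $a\ll b$
put $\Theta(ab)=[a]\otimes[b]$. The first family of relations in $W$ makes this
independent of the gap at which the monomial is cut. The second makes $\Theta$
vanish on all monomials of degree greater than $d$.

\step{Step 2: Determine the relations}
Define a $\Lambda$-linear operator $\tilde\delta$ on $X$ by
$\tilde\delta=\Theta\delta$ on ${\cal C}$ and
$\tilde\delta=\delta\otimes1+1\otimes\delta$ on $W$. For a monomial $m$ form the
{\em defect}
\[
\varepsilon(m)=\Theta\delta m-\tilde\delta\,\Theta m .
\]
It vanishes if $\deg m\ge d+p$, by (P1). It also vanishes if $m$ has a gap
greater than $g+2r$, by (P2). So up to shifts there are only finitely many
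nonzero defects.

Let $K_0$ be the submodule that they generate, and
$K_{j+1}=K_j+\tilde\delta K_j$. As $\Lambda$ is a Euclidean domain, Smith normal
forms detect when $K_{j+1}=K_j$, and this happens after finitely many steps. Call
the final module $K$.

\begin{lemma}\label{pres}
The map $\Theta$ induces an isomorphism $A_d\cong X/K$. If $X/K$ has no nonzero
free summand, then $A_d$ is finite-dimensional and {\rm(H$_d$)} holds. Otherwise
one can compute a polynomial that violates {\rm(H$_d$)}.
\end{lemma}

\begin{proof}
Modulo $K$ we have $\Theta\delta=\tilde\delta\Theta$. Hence $\Theta$ kills $R_d$
and induces a surjection $A_d\to X/K$.

Define $\pi:X\to A_d$ by $\pi m=[m]$ on ${\cal C}$ and
$\pi(\xi\otimes\eta)=\xi*\eta$. This respects the relations of $W$. For the
second family, note that $A'_{(k)}$ is $\sigma$-invariant, so it is spanned by
monomials of degree at least $k$ in any sufficiently long interval. We have
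$\pi\Theta x=[x]$ and $\pi\tilde\delta=\delta\pi$. Thus $\pi$ kills $K$ and
inverts the surjection.

If there is no free summand, then $A_d$ is a finitely generated torsion module,
hence finite-dimensional. Then (H$_d$) holds, because the shifts of a violating
polynomial (without its constant term) would be linearly independent in the dual
of $A_d$.

Otherwise there is a nonzero $\Lambda$-linear map $\phi:A_d\to\Lambda$. It
vanishes on the torsion submodule $\pi(W)$. Let $\langle P,m\rangle$ be the
coefficient of $S^0$ in $\phi[m]$. This is zero unless $m$ is connected of degree
at most $d$, and in each shift orbit it is zero for all but finitely many $m$. So
$P$ is a nonzero polynomial. It annihilates $R_d$, so it is $d$-bounded.
\end{proof}

In the second case the algorithm stops. In the first case the next lemma
completes the induction.

\begin{lemma}\label{locality}
If $A_d$ is finite-dimensional, then {\rm(\ref{loc})} holds with a computable
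constant $c_d$.
\end{lemma}

\begin{proof}
Let $x\in R_d\cap E(I)$ and $\ell=\ell_{d-1}$. We work modulo $R_d(I,C)$, where
$C$ is independent of $x$ and $I$ and will be enlarged finitely many times.
Monomials of degree greater than $d$ can be dropped.

Let $ab$ be a monomial of $x$ with $a\ll b$, and let $n$ be the last site of $a$.
Choose $a'$ supported in $(n-\ell,n]$ and $b'$ supported in $[n+g,n+g+\ell)$,
congruent to $a$ and $b$ modulo $R_{d-1}$. By Lemma \ref{spect},
\[
ab-a'b'=(a-a')b+a'(b-b')\equiv0 .
\]
So $x$ is congruent to a combination of monomials $S^jm$ with $j$ within distance
$\ell$ of $I$. Here $m$ runs over the finite set ${\cal B}$ of monomials of
degree at most $d$ that are supported in $[0,dg+2\ell]$ and involve the site $0$.

Let $\chi$ be the characteristic polynomial of $\sigma$ on $A_d$, so that
$\chi(0)\ne0$. The finitely many elements $\chi(S)m$, $m\in{\cal B}$, lie in
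$R_d$. Hence, for $C$ large, $S^j\chi(S)m\equiv0$ for all $j$ within distance
$\ell$ of $I$. Fix $s\in I$. Division by $\chi$ gives $x\equiv S^sy$, where $y$
lies in the fixed finite-dimensional space
\[
Y={\rm span}\{S^jm:\ m\in{\cal B},\ 0\le j<\deg\chi\}.
\]
As $x\in R_d$, also $y\in R_d$. Enlarge $C$ so that a basis of $Y\cap R_d$ lies
in $R_d(\{0\},C)$. Then $x\equiv0$.

Lemma \ref{pres} makes $\chi$ and $Y\cap R_d$ computable. The finitely many
elements of $R_d$ used above can be expressed through the $\delta^km$ by
exhaustive search. This determines $C$.
\end{proof}

For (\ref{ex}) and $d=2$ the outcome can be found by hand. Let $Q$ be conserved,
and suppose that $H_{ij}=\partial^2Q/\partial u_i\partial u_j$ vanishes for
$|i-j|>k\ge0$. Differentiating $DQ=0$ with respect to $u_i$ and $u_{i+k+2}$ leaves
two terms:
\begin{equation}\label{hess}
2u_{i+k+2}\,H_{i,i+k}=u_{i+1}\,H_{i+2,i+k+2}.
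\end{equation}
If $Q$ is quadratic, then the $H_{ij}$ are constants, and descending in $k$ gives
$H=0$. So no nonzero quadratic formal sum of bounded range is conserved.

A $2$-bounded sum $Q_1+Q_2$, with $Q_j$ homogeneous of degree $j$, has
$DQ_2=0$ and $D^2Q_1=0$. If it annihilates $A_2^2$, it has bounded range, and so
$Q_2=0$ and $DQ_1=0$. The $\Phi_n$ are linearly independent. Hence $Q_1$ is a
combination of $P_\pm=\sum z^{\pm n}u_n$. Thus $A_2$ has two generators, and
$\dim A_2\le6$. On the other hand, the six sums
\[
P_+,\quad P_-,\quad P_+^2,\quad P_+P_-,\quad P_-^2,\quad
\sum_{i,j}z^{|i-j|}u_iu_j
\]
are independent and conserved. For the last one, the derivative is
$2(z-z^{-1})\sum u_n\Phi_n=0$. Therefore $A_2$ has the basis $\xi_\pm$,
$\xi_\pm^2$, $\xi_+\xi_-$, $\xi_-\xi_+$, where
\[
[u_n]=z^n\xi_++z^{-n}\xi_-,\qquad \sigma\xi_\pm=z^{\pm1}\xi_\pm,\qquad\delta=0 .
\]

\step{Step 3: Determine the coefficients on the ring}
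From now on $A=A_d$, $\ell=\ell_d$, and $h=g+2(c_d+1)(r+1)$. A {\em lift} of a
monomial $m$ on the ring is a monomial $\tilde m$ on $\Z$, of diameter at most
$N-g$, with $\iota\tilde m=m$. Lifts are obtained by cutting the ring at a gap of
size at least $g$.

\begin{lemma}\label{ring}
Let $N\ge(d+p)(h+\ell)$. The rule $\langle Q_f,m\rangle=f[\tilde m]$, with the
value $0$ if $m$ has no lift, gives a bijection $f\mapsto Q_f$ from the solutions
of {\rm(\ref{trace})} onto ${\cal I}_N^d$.
\end{lemma}

\begin{proof}
Every monomial of degree less than $d+p$ on the ring has a gap greater than $h$.

Let $f$ satisfy (\ref{trace}). Taking $\eta=1$ shows that $f\sigma^N=f$. Up to
powers of $S^N$, two lifts of $m$ either coincide or have the form $ab$ and
$b\,S^Na$ with $a\ll b\ll S^Na$. By (\ref{prod}) and (\ref{trace}), $f$ takes the
same value on both. So $Q_f$ is well defined, and it has degree at most $d$.

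If $\deg m\ge d+p$, then $\langle Q_f,\delta m\rangle=0$ by (P1). Otherwise cut
$m$ at a gap greater than $h$. Then $\delta m=\iota\delta\tilde m$ by (P3), and
every monomial of $\delta\tilde m$ is a lift of its image. Hence
$\langle Q_f,\delta m\rangle=f(\delta[\tilde m])=0$, and $DQ_f=0$. The map is
injective, because the monomials in an interval of $\ell$ sites span $A$.

Conversely, let $Q\in{\cal I}_N^d$. Call an interval {\em short} if it has at
most $N-h$ sites. If $I$ is short and $x\in R_d\cap E(I)$, then (\ref{loc}) and
(P3) express $\iota x$ through elements $\delta^k\iota m$ with $\deg m>d$. Hence
$\langle Q,\iota x\rangle=0$.

So for each short interval $I$ with at least $\ell$ sites there is a unique form
$f_I$ on $A$ with $\langle Q,\iota x\rangle=f_I[x]$ for $x\in E(I)$. Nested
intervals give the same form, and intervals of $\ell+1$ sites are short. Thus all
$f_I$ equal one form $f$, which we extend by $f(1)=0$.

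From $\iota S^N=\iota$ we get $f\sigma^N=f$. From (P3) and $DQ=0$, applied to
representatives in an interval of $\ell$ sites, we get $f\delta=0$. Represent
$\xi,\eta\in A$ by $x$ supported in $[1,\ell]$ and $y$ supported in
$[\ell+h+1,2\ell+h]$. Then $x\ll y\ll S^Nx$. The products $xy$ and $y\,S^Nx$ are
supported in short intervals and have the same image on the ring. Hence
$f(\xi\eta)=f(\eta\,\sigma^N\xi)$.

Finally $Q=Q_f$, since every monomial of degree at most $d$ has a lift in a short
interval.
\end{proof}

For (\ref{ex}) with $d=2$, system (\ref{trace}) says that $f$ vanishes on
$\xi_\pm$ and $\xi_\pm^2$, and that $f(\xi_+\xi_-)=z^Nf(\xi_-\xi_+)$. So
$\dim{\cal I}_N^2=1$ for large $N$. Evaluating $f$ on $[u_i][u_j]$ leads to
\begin{equation}\label{energy}
{\cal E}_N=\sum_{i,j=0}^{N-1}\left(z^{|i-j|}+z^{N-|i-j|}\right)u_iu_j .
\end{equation}
To check this, note that the matrix of ${\cal E}_N$ is
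$(z-z^{-1})(1-z^N)\Pi^{-1}$, and that $\Pi$ is negative definite on the ring.
Hence ${\cal E}_N$ is positive definite, and $D{\cal E}_N$ is a multiple of
$\sum u_n\Phi_n=0$. The mechanism is the one that makes the energy of a fluid
nonlocal in the vorticity.

No search for conserved densities can find (\ref{energy}). Indeed, let $Q$ be a
polynomial first integral of any degree on the ring, with $H_{ij}=0$ at cyclic
distances greater than $k$, where $N>2k+4$. Then (\ref{hess}) holds. If $\mu$ is
the largest modulus of a coefficient in the polynomials $H_{i,i+k}$, it gives
$2\mu=\mu$. Descending in $k$, we find that $Q$ is linear, and then that it is
constant, since $\Pi$ is invertible. So (\ref{ex}) has no nontrivial polynomial
conserved density.

\subsection{The Lax pair}

We now complete the proof of Theorem \ref{main}. Consider the formal sum
\[
T=1+\sum_m\,[m]\,m
\]
with coefficients in $\hat A$. It has degree at most $d$ and can be evaluated on
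finitely supported sequences $\bu$. Let $S$ and $D$ act on the variables, and
$\sigma$ and $\delta$ on the coefficients. Then $\nabla=D-\delta$ is a
derivation. The definitions and (\ref{prod}) give
\begin{equation}\label{T}
\nabla T=0,\qquad \sigma ST=T,\qquad
T(\bu'+\bu'')=T(\bu')T(\bu'')\quad\mbox{if }\bu'\ll\bu''.
\end{equation}

Let $T_n$ be $T$ with all $\bu_j$, $j>n$, set to zero. As $A^{d+1}=0$, it has the
inverse $\sum_{k\le d}(1-T_n)^k$. Put
\[
M_n=T_{n-1}^{-1}T_n,\qquad V_n=T_n^{-1}\nabla T_n .
\]
These formal sums have bounded degree, and
\begin{equation}\label{zc}
\nabla M_n=M_nV_n-V_{n-1}M_n,\qquad M_{n+1}=\sigma SM_n,\qquad
V_{n+1}=\sigma SV_n .
\end{equation}

We claim that $M_n$ and $V_n$ are polynomials. The first involves no site beyond
$n$, and the second none beyond $n+r$. Suppose that $\bu=\bu'+\bu''$, where
$\bu'$ lies more than $g+2r$ to the left of both $n$ and $\bu''$. Then
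${\bf F}(\bu)={\bf F}(\bu')+{\bf F}(\bu'')$, and (\ref{T}) gives
\[
T_j(\bu)=T(\bu')T_j(\bu'')\quad(j=n-1,n),\qquad
(\nabla T_n)(\bu)=T(\bu')\,(\nabla T_n)(\bu'').
\]
So $M_n$ and $V_n$ do not depend on $\bu'$. Hence the support of each of their
monomials, with $n$ adjoined, has no gap greater than $g+2r$ to the left of $n$.
Together with the degree bound this proves the claim. It also makes $M_0$ and
$V_{-1}$ computable from a finite part of $T$.

Define
\[
L_n\xi=(S^nM_0)\,\sigma\xi,\qquad B_n\xi=(S^nV_{-1})\,\xi-\delta\xi .
\]
Then $\det L_n=\det\sigma$, because $M_0-1$ is nilpotent. By (\ref{zc}),
\[
(L_0B_1-B_0L_0)\xi=(M_0V_0-V_{-1}M_0+\delta M_0)\,\sigma\xi=(DL_0)\xi,
\]
which is (\ref{lax}). Moreover $L_0\cdots L_{N-1}1=M_0\cdots M_{N-1}$.

It remains to identify (\ref{mono}) with $Q_f$. On the ring
$M_{n+N}=\sigma^NM_n$. By (\ref{trace}), the polynomial
$\Psi=f(M_j\cdots M_{j+N-1})$ is therefore independent of $j$. Since
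$A^{d+1}=0$, its degree is at most $d'=d\max(1,\deg M_0)$. Let $M_n$ involve only
the sites $n-w,\dots,n$, and take
\[
N_0=\max\{(d+p)(h+\ell),\ d'(w+g+1)\}.
\]
For $N\ge N_0$ and a monomial $m$ of degree at most $d'$, choose $j$ so that the
$w+g$ sites before $j$ are outside the support of $m$. Let $\bu$ be a periodic
sequence that vanishes off this support, and let $\tilde\bu$ be its restriction
to $[j,j+N-1]$, extended by zero. The product telescopes, and
$\Psi(\bu)=f(T(\tilde\bu))$. So the coefficient of $m$ in $\Psi$ is
$f[\tilde m]$. Thus $\Psi=Q_f$, and Lemma \ref{ring} proves
Theorem~\ref{main}. \qed

\subsection{Dependence on the period}

\begin{proof}[Proof of Theorem \ref{period}]
(a) For $N\ge N_0$ the dimension is at most $\dim A$. Every minor of the linear
system (\ref{trace}) is a polynomial in the entries of $\sigma^N$, hence a linear
recurrence sequence in $N$. By the Skolem-Mahler-Lech theorem \cite{Le}, the
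zeros of such a sequence form the union of a finite set and finitely many
arithmetic progressions. So the rank of the system is eventually periodic.

(b) The algebra $A$ is graded by rank, $\sigma$ preserves the grading, and
$\delta$ lowers it by one. Let $G$ be the Zariski closure of the values $T(\bu)$
in the unipotent group $1+A$. Let $Z$ be the Zariski closure of the group
generated by $\sigma$. By (\ref{T}), $T(\bu)\,\sigma^kT(\bu')\in G$ for all large
$k$, and these powers $\sigma^k$ are dense in $Z$. So $G$ is closed under
products, and hence is an algebraic group.

A polynomial $\phi$ vanishes on $G$ exactly when the formal sum $\phi(T)$ is
zero. Since $DT=\delta T$, the group $G$ is preserved by $\exp(t\delta)$, as well
as by $\sigma$ and by scaling. A $\delta$-invariant polynomial function $\phi$ of
rank $\varrho$ on $G$ gives a conserved formal sum $\phi(T)$ of degree at most
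$d$. It is therefore the restriction of a linear form on $\hat A$. As $G$ spans
$\hat A$, Theorem \ref{main} identifies the integrals of rank $\varrho$ with
those $\phi$ for which $\phi(xy)=\phi(y\,\sigma^Nx)$ on $G$. Equivalently,
$x\sigma^N\mapsto\phi(x)$ is invariant under conjugation by $G$ on the coset
$G\sigma^N$ of $G\rtimes Z$.

Write $\sigma=\sigma_s\exp\nu$ for the Jordan decomposition. Let $G_0$ be the
subgroup fixed by $\sigma_s^N$, with Lie algebra ${\mathfrak g}_0$. In
characteristic zero, every reductive subgroup of an algebraic group is conjugate
into a given Levi subgroup by the unipotent radical \cite{Mo}. Since $Z$ is
commutative, it follows that the semisimple part of any element of $G\sigma^N$ is
$G$-conjugate to $\sigma_s^N$. The elements whose semisimple part equals
$\sigma_s^N$ are exactly those of $G_0\sigma^N$. Hence conjugation gives a
bijective morphism
\[
G\times^{G_0}(G_0\sigma^N)\longrightarrow G\sigma^N
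\]
of smooth irreducible complex varieties. By Zariski's main theorem it is an
isomorphism.

So restriction identifies the $G$-invariant functions on $G\sigma^N$ with the
$G_0$-invariant functions on $G_0\sigma^N\cong G_0\exp(N\nu)$. The logarithm,
followed by division by $N$, identifies this variety with
${\mathfrak g}_0+\nu$. All these identifications commute with $G_0$, with
scaling, and with $\exp(t\delta)$. The dimension in question thus depends on $N$
only through ${\mathfrak g}_0\subset A$. That space is determined by the
eigenvalues of $\sigma$ that are $N$th roots of unity, hence by $\gcd(N,e)$.
\end{proof}

\subsection{The role of conserved densities}

A form on $A$ annihilates $A^2$ exactly when its formal sum has bounded range.
So the conserved densities of degree at most $d$, modulo constants and total
differences, are the forms on $A/A^2$ with $f\sigma=f$ and $f\delta=0$. This
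recovers the output of \cite{GHE}.

Example (\ref{ex}) shows that these densities do not detect all integrals. A
slightly larger class does detect whether any exist. Call a polynomial $\rho$
without constant term a {\em twisted density} if, for some constants $\zeta\ne0$
and $\lambda$ and some polynomial $J$,
\[
D\rho=\lambda\rho+(1-\zeta S)J,\qquad\mbox{and}\qquad
\sum_n\zeta^nS^n\rho\ne0 .
\]

\begin{corollary}
{\rm(a)} If {\rm(\ref{sys})} has no twisted density of degree at most $d$, then
{\rm(H$_d$)} holds and ${\cal I}_N^d=0$ for all $N\ge N_0$.

{\rm(b)} Assume {\rm(H$_d$)}, and let $A_d$ be commutative, with $\sigma=1$ and
$\delta=0$. Then for $N\ge N_0$ every element of ${\cal I}_N^d$ is a polynomial in
sums of conserved densities from a fixed finite list.
\end{corollary}

\begin{proof}
(a) We show by induction that $A_k=0$ for $k\le d$. If $A_{k-1}=0$, then $W=0$,
and $A_k$ is a quotient of ${\cal C}$. Suppose that $A_k\ne0$. Then
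$A_k/(\sigma-\zeta)A_k$ is nonzero and finite-dimensional for some $\zeta\ne0$,
and $\delta$ has an eigenvector in its dual. This is a nonzero formal sum
$Q=\sum\zeta^nS^n\rho$ with $\rho\in{\cal C}$ and $DQ=\lambda Q$. Comparing
coefficients along each shift orbit gives $D\rho-\lambda\rho=(1-\zeta S)J$, a
contradiction.

(b) By (\ref{zc}), $D\log M_n=V_n-V_{n-1}$, and $M_n=S^nM_0$, $V_n=S^nV_0$. So
the components of $\log M_0$ are conserved densities, and
$Q_f=f(\exp\sum_{n=0}^{N-1}\log M_n)$.
\end{proof}

\section{Examples}

The following test establishes (H$_d$) for all $d$ at once. Give the components
positive weights, and let $D'$ be the part of $D$ that raises the weight most,
say by $\gamma>0$. If $D'P\ne0$ for every nonconstant polynomial $P$, then the
top weight of $D^kP$ grows like $k\gamma$, and (H$_d$) holds.

Let ${\bf F}'$ be the right hand side that corresponds to $D'$, at the site $0$.
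Suppose that its largest shift $s$ is positive and that
\begin{equation}\label{det}
\det(\partial{\bf F}'/\partial\bu_s)\not\equiv0 .
\end{equation}
If $n$ is the last site of $P$, then
$\partial(D'P)/\partial\bu_{n+s}
=(\partial P/\partial\bu_n)\,S^n(\partial{\bf F}'/\partial\bu_s)\ne0$.
So the test applies. The same holds for a negative smallest shift.

\subsection{The Volterra equation and other scalar lattices}

Every scalar equation (\ref{sys}) of degree $p\ge2$ passes the test. If $F'$
involves a nonzero shift, then (\ref{det}) holds on one side. Otherwise $F'$ is a
multiple of $u_0^p$, and $D'$ raises the degree of $P$ in each of its variables
by $p-1$. Theorems \ref{main} and \ref{period} therefore apply to all nonlinear
scalar polynomial lattices with a constant equilibrium, of any order. This
includes the Volterra equation $\dot u_n=u_n(u_{n+1}-u_{n-1})$.

For $2\times2$ matrices $u_n$, the Volterra equation
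\[
\dot u_n=u_nu_{n+1}-u_{n-1}u_n
\]
satisfies (\ref{det}), with determinant $(\det u_0)^2$. It shows that nonlocal
integrals also occur in familiar integrable lattices. Let
\[
Q=\sum{\rm tr}\,(u_iu_ju_k),
\]
summed over $0\le i<j<k<N$ with no two sites adjacent on the ring. This is the
type of expression produced by the usual transfer matrix. In $DQ$ all terms cancel
in pairs, except for
\[
\sum_a\sum_{k=a+4}^{a+N-2}{\rm tr}\,(u_au_{a+1}u_{a+2}u_k)
-\sum_a\sum_{j=a+3}^{a+N-3}{\rm tr}\,(u_{a-1}u_au_{a+1}u_j),
\]
and this vanishes after a shift of $a$ in the second sum.

For distant sites, the coefficient of $u_i^{11}u_j^{12}u_k^{21}$ in $Q$ is $1$ or
$0$ according to the cyclic order of $i,j,k$. In a polynomial in sums of
densities of bounded range it would not depend on that order. So $Q$ is not such
a polynomial when $N$ is large.

\subsection{Discretizations of the nonlinear Schr\"odinger equation}

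As in \cite{GHE}, we treat $u_n$ and $v_n=u_n^*$ as independent and absorb $i$
into $t$. No auxiliary weighted parameter is needed. For the Ablowitz-Ladik
lattice the cubic part is
\[
\dot u_n=u_nv_n(u_{n+1}+u_{n-1}),\qquad
\dot v_n=-u_nv_n(v_{n+1}+v_{n-1}),
\]
and (\ref{det}) holds.

For the standard scheme
\[
\dot u_n=u_{n+1}-2u_n+u_{n-1}+2u_n^2v_n,\qquad
\dot v_n=-(v_{n+1}-2v_n+v_{n-1})-2u_nv_n^2,
\]
the test fails, since the cubic part conserves $u_nv_n$. We argue directly. Let
$n$ be the last site of a nonconstant $P$, and write $u=u_{n+1}$, $v=v_{n+1}$.
Then $DP=au+bv+c$, where $a,b,c$ are free of $u,v$ and $(a,b)\ne0$. Only the cubic
terms at the site $n+1$ raise the degree in $u,v$ by two. So the part of
$D^{k+1}P$ of top degree in $u,v$ is
\[
(2uv)^k\left(au+(-1)^kbv\right)\ne0 .
\]
Hence (H$_d$) holds for all $d$ for both schemes.

\subsection{Generalized Toda lattices}

Consider the Toda lattice with nonzero parameters $\alpha$ and $\beta$,
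\begin{equation}\label{toda}
\dot u_n=\alpha v_{n-1}-v_n,\qquad \dot v_n=v_n(\beta u_n-u_{n+1}).
\end{equation}
It is uniform in rank, so $D'=D$. In the order $\dots,u_n,v_n,u_{n+1},\dots$, the
derivative of each variable involves the next variable and no later one. Thus
$DP$ depends on the successor of the last variable of $P$, and the test applies.
The same argument covers the Suris lattice
$\dot u_n=u_n(v_n-v_{n-1})$, $\dot v_n=v_n(u_{n+1}-u_n)$.

In \cite{GHE} the densities $u_n$ and $\frac12\beta u_n^2+v_n$ of (\ref{toda})
require $\alpha=1$ and $\alpha\beta=1$, respectively. For all parameter values
they are twisted densities, with $\lambda=0$ and with $\zeta=1/\alpha$ and
$\zeta=1/(\alpha\beta)$. Their fluxes are $\alpha v_{n-1}$ and
$\alpha\beta u_nv_{n-1}$. So they give first integrals whenever $\alpha^N=1$ and
$(\alpha\beta)^N=1$, respectively. An integral $\sum c_nu_n$ of rank one must have
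$c_n=\alpha c_{n+1}$, so it exists exactly when $\alpha^N=1$. Every period
therefore occurs in Theorem \ref{period}.

The remaining lattice of \cite{GHE}, also due to Suris, is
\[
\dot u_n=v_n(u_{n+1}-v_n)-v_{n-1}(u_{n-1}-v_{n-1}),\qquad
\dot v_n=v_n(u_{n+1}-u_n).
\]
With $y_n=u_{n+1}-v_n$ it becomes
\[
\dot y_n=v_{n+1}y_{n+1}-v_ny_n,\qquad
\dot v_n=v_n(y_n+v_n-y_{n-1}-v_{n-1}).
\]
Use the order $\dots,v_n,y_n,v_{n+1},\dots$. If the first variable of $P$ is
$v_n$, then $\partial(DP)/\partial y_{n-1}=-v_n\,\partial P/\partial v_n\ne0$. If
it is $y_n$, then
\[
\frac{\partial(DP)}{\partial v_n}
=-\left(y_n\frac{\partial}{\partial y_n}
+v_{n+1}\frac{\partial}{\partial v_{n+1}}\right)P\ne0 .
\]
So (H$_d$) holds here too.

\section{Conclusions}

Under (H$_d$), the polynomial first integrals of degree at most $d$ on all long
rings are described by one computable algebra. Its linear part $A/A^2$ carries
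the local densities, ordinary and twisted, and its products account for the
nonlocal integrals. This turns the search of \cite{GHE} into a complete
procedure for a larger class of conserved quantities, and it gives a converse to
the construction of integrals from Lax pairs.

The Lax pair obtained here is triangular and has no spectral parameter. It exists
whether or not the lattice is integrable, so the relevant information is the
size and structure of $A_d$ as $d$ grows. Integrals whose degree grows with $N$,
such as $\prod_nu_n$ for the Volterra equation, lie outside the theorems, and so
do non-polynomial ones.

The threshold $N_0$ is computable, but we have no closed estimate for it, and the
algorithm has not been implemented. Good bounds for $N_0$, and an extension to
rational lattices, are the natural next problems.

\end{document}
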